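\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\unsat}{\mathsf{unsat}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Var}{\mathop{\mathsf{Var}}}
\newcommand{\Cov}{\mathsf{Cov}}

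\title{Streaming complexity of minimization CSPs\\ with many passes and randomly ordered constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact approximation threshold between logarithmic and linear space for the minimization version of every constraint satisfaction problem (CSP) that can express equality. The objective is the fraction of violated constraints, and the threshold is the integrality gap $\gamma$ of the basic linear program. Every factor above $\gamma$ is known to be achievable, up to an arbitrarily small additive error, with $O(1)$ passes and $O(\log n)$ bits. We prove that every factor below $\gamma$ requires $\Omega(n/p)$ bits with $p$ passes, even on bounded-degree instances whose constraints arrive in random order. With logarithmically many passes, the best previous bound at this threshold was $\widetilde\Omega(\sqrt n)$, and it needed adversarial ordering.

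In particular, for every $C$ there is an $\epsilon>0$ such that telling \textsf{Max-CUT} value at least $1-\epsilon$ from value at most $1-C\epsilon$ takes $\Omega(n/p)$ space. For $3$-terminal cut, the space jumps from logarithmic to linear at the factor $12/11$. The proof is a linear-size reduction from linear equations, built on bounded-degree high-dimensional expanders.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how much memory it takes to estimate the fraction of constraints that must be violated in a constraint satisfaction problem, when the constraints come in random order and may be read many times. We fix the terminology first and discuss earlier work in Section~\ref{sec:prev}.

\paragraph{Constraint satisfaction problems:} Let $\cF$ be a family of predicates $f:\Z_q^k\to\{0,1\}$, none of them identically zero. An instance $\Psi$ on $n$ variables is a list of constraints, each applying a predicate of $\cF$ to $k$ distinct variables. We write $\unsat_\Psi$ for the smallest fraction of constraints violated by an assignment. The problem $\Gap_\cF[c,s]$ is to distinguish $\unsat_\Psi\le c$ from $\unsat_\Psi\ge s$.

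We say that $\cF$ \emph{expresses equality} if some instance has two special variables such that values $a,a'$ for them extend to a satisfying assignment exactly when $a=a'$. For \textsf{Max-CUT}, a path of length two is such an instance. For 2-SAT and Horn-SAT, two implications form one.

\paragraph{The basic linear program:} A solution of the basic LP gives each variable a distribution on $\Z_q$, and each constraint a distribution on $\Z_q^k$ whose marginals are the distributions of its variables. Its cost is the average probability that a constraint is violated under its own distribution. Let $\lp_\Psi$ be the least cost. The \emph{integrality gap} $\gamma(\cF)$ is the least $\gamma\ge1$ with $\unsat_\Psi\le\gamma\cdot\lp_\Psi$ for all $\Psi$. It is $\infty$ if there is no such $\gamma$.

\paragraph{Streaming algorithms:} A $p$-pass algorithm with space $S$ reads the list of constraints $p$ times, in the same order each time, and keeps $S$ bits between consecutive constraints. It may be randomized and non-uniform, and its running time is unrestricted. In the \emph{random-ordering} setting the order is a uniformly random permutation. The algorithm must be correct with probability $2/3$ over its coins and the order.

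\subsection{Previous work}\label{sec:prev}

Kapralov, Khanna and Sudan~\cite{KKS15} showed that one pass and $o(\sqrt n)$ space give no nontrivial approximation to \textsf{Max-CUT}, even under random ordering. Saxena, Singer, Sudan and Velusamy~\cite{SSSV23} extended this to all CSPs supporting one-wise independence. They also showed that random ordering, or a second pass, strictly helps for \textsf{Max-DICUT}. This raised the question of what these relaxations of the model allow in general, and whether lower bounds for them continue past $\sqrt n$ (see the survey~\cite{Sin25}).

For one adversarially ordered pass, the basic LP is now known to be the limit of sublinear space~\cite{KK19,STV26,FMW26b,ABF26}. For many passes, Fei, Minzer and Wang~\cite{FMW26a} showed that the LP guarantee is attained with $O(1)$ passes and $O(\log n)$ bits. They later proved that exceeding it takes space $\max\{\Omega(\sqrt n/p),\,n2^{-O(p)}\}$ under adversarial ordering~\cite{FMW26b}. The second term stops helping at $p=\Theta(\log n)$, and this is not an artifact. Bipartite graphs can be told from far-from-bipartite ones with $O(\log n)$ passes and $\widetilde O(\sqrt n)$ space~\cite{FR26}, although the LP cannot tell them apart.

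Bounds of $\Omega(n/p)$ were known for predicates supporting two-wise independence, and for some constant gap whenever the CSP has unbounded width~\cite{FMW26b}. Gadgets carry these bounds to other problems, but not with optimal factors. For the uncut fraction in \textsf{Max-CUT}, the best known gadgets give a factor below $3/2$~\cite{Mar24}, and gadgets from Hadamard predicates cannot give an arbitrarily large one~\cite{HHMOW17}.

For polynomial time, Ene, Vondr\'ak and Wu~\cite{EVW13}, following~\cite{MNRS08}, showed that $\gamma(\cF)$ is the Unique Games hardness threshold for minimization CSPs with equality. Recent preprints of OpenAI prove the Unique Games Conjecture and, directly, the NP-hardness of every constant factor for Min-UnCut~\cite{OAI26a,OAI26b}. Those reductions enlarge the instance polynomially, so they cannot give a linear lower bound. The subexponential algorithm of~\cite{ABS15} indicates that no route through Unique Games can.

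\subsection{Main results}

\subsubsection{A dichotomy between logarithmic and linear space}

\begin{theorem}\label{thm:main}
Let $\cF$ express equality, and let $\alpha>1$.
\begin{enumerate}
\item If $\alpha>\gamma(\cF)$, then for every $\epsilon\in(0,1/\alpha)$ the problem $\Gap_\cF[\epsilon,\alpha\epsilon]$ can be solved with $O(1)$ passes and $O(\log n)$ space, under adversarial ordering.
\item If $\alpha<\gamma(\cF)$, then for every sufficiently small constant $\epsilon>0$ and every $p=p(n)$, each $p$-pass algorithm for $\Gap_\cF[\epsilon,\alpha\epsilon]$ uses $\Omega(n/p)$ space. This holds under random ordering and on instances of bounded degree.
\end{enumerate}
The hidden constants depend only on $\cF$, $\alpha$ and $\epsilon$.
\end{theorem}

Item 1 is the algorithm of~\cite{FMW26a}, recalled as Theorem~\ref{thm:fmw}. Our contribution is Item 2, and the theorem is proved in Section~\ref{sec:mainproof}. Storing a random sample of $O(n)$ constraints solves any constant gap problem in one pass and $O(n\log n)$ bits. So with polylogarithmically many passes, no algorithm that beats the LP improves on this by more than a polylogarithmic factor.

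\subsubsection{Consequences for specific problems}

\begin{corollary}\label{cor:cut}
For every $C>1$ there is an $\epsilon>0$ such that distinguishing \textsf{Max-CUT} value at least $1-\epsilon$ from value at most $1-C\epsilon$ takes $\Omega(n/p)$ space with $p$ passes, even under random ordering. The same is true of 2-SAT and of Horn-3-SAT.
\end{corollary}

Indeed, $\gamma=\infty$ in all three cases. A triangle has $\lp=0$ and $\unsat=1/3$, its usual encoding does the job for 2-SAT, and Horn-3-SAT is treated in~\cite{GZ12}. The corollary shows that the $\widetilde O(\sqrt n)$-space bipartiteness test cannot be made tolerant with any constant ratio, even using $n^{0.99}$ space.

Next consider $3$-terminal cut, the CSP over $\Z_3$ with equality and the three constraints ``$x=a$''. Its basic LP is the relaxation of~\cite{CKR00}, whose integrality gap is $12/11$~\cite{KKSTY04}.

\begin{corollary}
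For $3$-terminal cut, the gap problems with ratio above $12/11$ need only $O(1)$ passes and $O(\log n)$ space. For each ratio below $12/11$ they need $\Omega(n/p)$ space once $\epsilon$ is small enough.
\end{corollary}

In all of these statements $\epsilon$ is a very small constant. We do not determine the best sublinear-space ratio for the \emph{maximization} version of \textsf{Max-CUT}.

\subsection{Technical contributions}

\paragraph{Forcing consistency at linear size.} As in~\cite{EVW13}, we take an integrality gap instance and replace each variable by a cloud held together with equality constraints. A planted solution should cut the cloud cheaply. Without a planted solution, every cheap assignment should be nearly constant. Our vertices are functions of the local solutions to a hard linear system.

The difficulty is that a hard system of linear size has bounded neighborhoods, all of them satisfiable. A cheating assignment can pick a nearby ``leader'', solve the system around it, and behave honestly there. We make every leader expensive. Our functions are obtained by rounding a sum of $d$ random terms, and the $j$-th term depends only on the neighborhood of one vertex $v_j$. Sliding the weight of that term to zero changes the function on about a $1/\sqrt d$ fraction of its inputs, and afterwards $v_j$ can be exchanged for free. Each slide passes through changes at single inputs. So one set of edges pays for all $d$ slides at once, and a cheap assignment is stable under \emph{every} exchange. Hypercontractivity then produces one local solution that can be list-decoded from any $d-1$ of the vertices. On a high-dimensional expander, such lists can be replaced by lists that depend on none of them, and this contradicts the soundness of the linear system.

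The closest earlier test is that of~\cite{OAI26b}. It also rounds random sums, and it also combines a noise test with a test that changes a single entry. Its decoding fixes a background shared by two provers, which at linear size would leave a satisfiable problem. Finding one assignment that is influential in many positions is in the spirit of the Vertex Cover reduction in the same series~\cite{OAI26c}. Decoding by low-degree influences is from~\cite{KKMO07}. High-dimensional expanders were used for hard linear systems in~\cite{DFHT21} and for short PCPs in~\cite{BMV25}.

\paragraph{From local reductions to random ordering.} Each constraint of our instance depends on a bounded number of bits of the right-hand side of the linear system. We hide each bit in an inner product, as in the pattern matrix method~\cite{She11}, and evaluate the inner products with networks of equality constraints. The networks dilute $\epsilon$ but leave the ratio unchanged. Following~\cite{CCM08}, we then cut the random stream into two halves. Many terms of the inner products are split between the halves, and a discrepancy bound finishes the proof.

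\section{Preliminaries}

\subsection{Definitions}

We write $\opt(\Phi)$ for the least \emph{number} of constraints of $\Phi$ violated by an assignment. The degree of an instance is the largest number of constraints containing one variable. The \emph{dual distance} of a subspace $\cC\subseteq\F_2^m$ is the least weight of a nonzero vector in $\cC^\perp$.

Fix an instance with $\ell$ constraints that expresses equality. To \emph{tie} two variables is to add a copy of this instance on them, with fresh auxiliary variables. With the auxiliary variables set optimally, a tie costs $0$ if the two variables are equal, and between $1$ and $\ell$ otherwise.

\begin{theorem}[\cite{FMW26a}]\label{thm:fmw}
Let $0<c<s<1$ be rational. Suppose that for some $s'<s$, every instance with $\lp_\Psi\le c$ has $\unsat_\Psi\le s'$. Then $\Gap_\cF[c,s]$, on instances with polynomially many constraints, has an $O(1)$-pass, $O(\log n)$-space algorithm under adversarial ordering.
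\end{theorem}

\subsection{Analytical tools}

For a function $f$ of a standard Gaussian vector, $\hat f(\beta)$ denotes its coefficient on the normalized Hermite polynomial with multi-index $\beta$. We write $f^{\le D}$ for its part of degree at most $D$.

\begin{fact}[see {\cite[Chapter 11]{OD14}}]\label{fact:hermite}
If $G,G'$ are $\rho$-correlated standard Gaussian vectors, then $\E(f(G)-f(G'))^2=2\sum_\beta(1-\rho^{|\beta|})\hat f(\beta)^2$. If $|f|\le1$, hypercontractivity gives
\[
\|f^{\le D}\|_2^2\le5^D\|f\|_{6/5}^2\le5^D\|f\|_1^{5/3}.
\]
\end{fact}

\begin{fact}[Cube slicing~\cite{Bal86}]\label{fact:ball}
If $h$ is uniform in $[0,1]^d$ and $t\ne0$, then $\langle t,h\rangle$ has density at most $\sqrt2/\|t\|_2$.
\end{fact}

\begin{fact}[Lindsey's lemma]\label{fact:lindsey}
For real functions $f,g$ on $\F_2^N$ and independent uniform $y,y'$, we have $|\E f(y)g(y')(-1)^{\langle y,y'\rangle}|\le2^{-N/2}\|f\|_2\|g\|_2$.
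\end{fact}

\subsection{High-dimensional expanders}

We describe an $r$-partite complex by its set of top faces $X\subseteq X_1\times\dots\times X_r$. Let $z$ be uniform in $X$, and let $z_U$ be its restriction to $U\subseteq[r]$. The \emph{link walk} for a value of $z_U$, where $|U|\le r-2$, is the random walk on the following weighted graph. A random edge is $\{z_i,z_j\}$, where $z$ is conditioned on that value and $i\neq j$ are uniform outside $U$.

\begin{theorem}[Kaufman and Oppenheim~\cite{KO18}; see also~\cite{HS19}]\label{thm:ko}
For every $r\ge3$ and $\lambda_0>0$ there are a constant $\Delta$ and an infinite sequence of $r$-partite complexes with the following properties. Their sizes increase, by a factor of at most $\Delta$ at each step. Every vertex lies in at most $\Delta$ top faces. The part-preserving automorphisms act transitively on the top faces. Every link walk has second largest eigenvalue at most $\lambda_0$.
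\end{theorem}

The next consequence is known~\cite{DD19,GLL22}; we include its short proof.

\begin{lemma}\label{lem:mix}
Let $\lambda=r^3\lambda_0$ and $U,U'\subseteq[r]$. If $f$ is a function of $z_U$ and $g$ is a function of $z_{U'}$, then
\[
\E[fg]\le\E\big[\E[f\mid z_{U\cap U'}]\cdot g\big]+\lambda\|f\|_2\|g\|_2 .
\]
\end{lemma}

\begin{proof}
We show that for disjoint $U,U'$, after fixing any set of other coordinates, the correlation of $f$ and $g$ is at most $|U||U'|r\lambda_0$ in absolute value. The lemma follows by conditioning on $z_{U\cap U'}$ and applying Cauchy--Schwarz.

Suppose $U=\{i\}$ and $U'=\{j\}$, with $r'$ coordinates unfixed. Normalize $f,g$ to mean $0$ and variance $1$. Consider the function on the link that equals $f$ on part $i$, $\pm g$ on part $j$, and $0$ elsewhere. It has mean zero and Rayleigh quotient $\pm\E[fg]/(r'-1)$, so $|\E[fg]|\le r\lambda_0$.

Otherwise assume by symmetry that $|U|\ge2$, and pick $i\in U$. Write $\Cov(f,g)=\Cov(\E[f\mid z_i],g)+\E\,\Cov(f,g\mid z_i)$. Induction and Cauchy--Schwarz bound the two terms by $|U'|r\lambda_0$ and $(|U|-1)|U'|r\lambda_0$ times the product of the standard deviations.
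\end{proof}

\section{Lower bounds in the random-ordering setting}

\subsection{Local families of instances}

\begin{definition}
A \emph{$B$-local family of length $m$} is a collection of instances $\Phi_b$, $b\in\F_2^m$, with a common set of at most $Bm$ variables and a common list of at most $Bm$ predicates. Only the tuples of variables to which the predicates are applied depend on $b$, and these tuples may contain repetitions. Each tuple depends on at most $B$ bits of $b$, and each bit influences at most $B$ tuples. Each variable can occur, over all $b$, in at most $B$ places of the list.
\end{definition}

Theorem~\ref{thm:main} rests on two statements. In both, $\cF$ expresses equality.

\begin{theorem}[Linear-size reduction]\label{thm:red}
Let $1<\alpha<\gamma(\cF)$. There are constants $B,\kappa>0$ and an infinite sequence of lengths $m$, with bounded ratios between consecutive terms, such that the following holds. For each $m$ there are a $B$-local family $(\Phi_b)$, a subspace $\cC\subseteq\F_2^m$ of dual distance at least $\kappa m$, and a number $T\in[m/B,Bm]$ such that
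\begin{enumerate}
\item $\opt(\Phi_b)\le T$ for all $b\in\cC$, and
\item $\opt(\Phi_b)\ge\alpha T$ for a $1-o(1)$ fraction of all $b\in\F_2^m$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lifting]\label{thm:lift}
For all $B,\kappa>0$ there is a $B^*$ such that the following holds. Let $(\Phi_b)$ be a $B$-local family of length $m$, and let $\cC\subseteq\F_2^m$ have dual distance at least $\kappa m$. There are distributions $\mathcal Y,\mathcal N$ on instances with degree at most $B^*$, at most $B^*m$ variables, and a fixed number, at most $B^*m$, of constraints, such that:
\begin{enumerate}
\item Under $\mathcal Y$, $\opt$ is distributed as $\opt(\Phi_b)$ for uniform $b\in\cC$. Under $\mathcal N$, it is distributed as $\opt(\Phi_b)$ for uniform $b\in\F_2^m$.
\item Under random ordering, the acceptance probabilities of a $p$-pass, space-$S$ algorithm on $\mathcal Y$ and on $\mathcal N$ differ by at most $2^{2pS+1-m}$. This remains true if any fixed constraints are added to both.
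\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:lift} in Section~\ref{sec:lift} and Theorem~\ref{thm:red} in Section~\ref{sec:red}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

For Item 1, choose rationals $c\ge\epsilon$ and $s\le\alpha\epsilon$ with $\gamma(\cF)c<s$, and apply Theorem~\ref{thm:fmw}.

For Item 2, apply Theorem~\ref{thm:red} with some $\alpha'\in(\alpha,\gamma(\cF))$, and then Theorem~\ref{thm:lift}. Let $\epsilon\le1/(BB^*)$, so that $T/\epsilon\ge B^*m$. Add constraints on fresh, disjoint variables until there are exactly $\lceil T/\epsilon\rceil$ constraints. This does not change $\opt$. Now $\unsat\le\epsilon$ always holds under $\mathcal Y$, and $\unsat\ge\alpha\epsilon$ holds with probability $1-o(1)$ under $\mathcal N$. A correct algorithm therefore has advantage $1/3-o(1)$, which forces $2pS\ge m-O(1)$.

The instances have $O(m)$ variables. For every large $n$ we can choose $m=\Omega(n)$ so that they have at most $n$, and then add isolated variables. \qed

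\subsection{Proof of Theorem~\ref{thm:lift}}\label{sec:lift}

\paragraph{The instances.} Let $R$ be a constant to be chosen. Let $\by$ consist of bits $y_{i,0}$, $y_{i,r}$ and $y'_{i,r}$ for $i\in[m]$ and $r\in[R]$. Define $b(\by)\in\F_2^m$ by
\[
b_i(\by)=y_{i,0}+\sum_{r=1}^Ry_{i,r}\,y'_{i,r}.
\]
If $\by$ is uniform, then so is $b(\by)$.

Consider one argument of one constraint of $\Phi_{b(\by)}$. The variable in this place depends on at most $B$ bits of $b$. It is thus computed by a layered branching program that reads each relevant bit of $\by$ once, one bit per layer. Width $2^{B+1}$ suffices, since the program stores only the finished bits of $b$, a running sum, and one pending bit.

Create a fresh variable for each node of the program. Tie each node outside the last layer to its successor under the actual value of the bit read in its layer. Tie each node of the last layer to the variable it outputs. Do this for all $k$ arguments, and apply the predicate to the $k$ start nodes. Doing so for every constraint gives an instance $\Phi'_\by$ whose size and degree are as claimed.

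We have $\opt(\Phi'_\by)=\opt(\Phi_{b(\by)})$. In one direction, extend an assignment by giving each node the value of the original variable it leads to. This satisfies all ties. In the other direction, suppose the original variables violate a constraint of $\Phi_{b(\by)}$. Then the predicate on its start nodes is violated, or one of its ties is.

Let $\mathcal N$ be the law of $\Phi'_\by$ for uniform $\by$, and let $\mathcal Y$ be its law conditioned on $b(\by)\in\cC$. Item 1 follows. Note that each constraint of $\Phi'_\by$ depends on at most one bit of $\by$. Each bit affects at most $B'=Bk\ell2^{B+1}$ constraints, and $B'$ does not depend on $R$.

\paragraph{The protocol.} Generate the random order by giving each constraint an independent uniform time in $[0,1]$. Alice holds the constraints with time below $1/2$, and Bob holds the rest. Call $(i,r)$ \emph{split} if Alice holds all constraints depending on $y_{i,r}$ and Bob holds all those depending on $y'_{i,r}$. These events are independent, and each has probability at least $4^{-B'}$. Let $R_i$ be the number of split pairs $(i,r)$.

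Fix the times and the algorithm's coins, and let $P(\by)\in\{0,1\}$ be its output. Fix also all bits of $\by$ outside the split pairs. Alice and Bob can then compute $P$ by exchanging at most $2pS+1$ bits. So $P$ is a sum of at most $2^{2pS+1}$ indicators of rectangles. For $u\in\F_2^m$, the sign $(-1)^{\langle u,b(\by)\rangle}$ is, up to a fixed sign, the inner product function on $\sum_{i:u_i=1}R_i$ split pairs. Apply Fact~\ref{fact:lindsey} after conditioning on the other split pairs, and average over the fixed bits. This gives
\[
\Big|\E_\by P(\by)(-1)^{\langle u,b(\by)\rangle}\Big|\le2^{2pS+1}\prod_{i:u_i=1}2^{-R_i/2}.
\]
Over the random times, the factors $2^{-R_i/2}$ are independent and have mean at most $\sigma=(1-4^{-B'-1})^R$. Choose $R$ so that $\sigma^\kappa\le1/4$.

The density of the uniform distribution on $\{\by:b(\by)\in\cC\}$ is $\sum_{u\in\cC^\perp}(-1)^{\langle u,b(\by)\rangle}$. Hence the advantage is at most
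\[
\sum_{0\ne u\in\cC^\perp}2^{2pS+1}\sigma^{|u|}\le2^m\cdot2^{2pS+1}\cdot4^{-m}.
\]
Fixed additional constraints are known to both players and change nothing. \qed

\begin{remark}
The bound $\Omega(n/p)$ also holds for algorithms with quantum memory. The acceptance probability of a $c$-qubit protocol is an inner product of two vectors of norm $2^{O(c)}$, one depending on each input~\cite{LS09}. Fact~\ref{fact:lindsey} and Cauchy--Schwarz then give the same estimate with $2^{O(pS)}$ in place of $2^{2pS+1}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:red}}\label{sec:red}

We define a linear system with right-hand side $b$, and then a graph $G_b$ on functions of its local solutions. The properties of the graph are proved in Section~\ref{sec:graph}, and those of the linear system in Section~\ref{sec:system}.

\subsection{A linear system on the complex}

The parameters are an even integer $d$, a real $\lambda>0$, and a finite field $\K$ of characteristic two. Let $X$ be a complex from Theorem~\ref{thm:ko} with $r=d+2$ and $\lambda_0=\lambda/r^3$. We require $|\K|\ge\Delta$.

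Write a uniform element of $X$ as $(v_1,\dots,v_d,w_1,w_2)$. We call $Q=(v_1,\dots,v_d)$ a \emph{face} and $e=(w_1,w_2)$ an \emph{edge}. Let $\cQ$ and $E$ be the sets of faces and edges. By transitivity, $Q$ and $e$ are uniform in these sets. Both sets have size between $|X|/\Delta$ and $|X|$. We write $Q_{-i}$ for $Q$ with $v_i$ removed, and call it a \emph{subface}.

For a vertex $w$ of the bipartite graph $E$, let $D_w$ be its degree. Assign distinct points $\xi_{w,e}\in\K$ to the edges $e$ at $w$. A \emph{label} for $w$ is a polynomial $P_w$ over $\K$ of degree less than $\lfloor2\lambda D_w\rfloor$. Given $b\in\K^E$, the equation of $e=(w_1,w_2)$ is
\[
P_{w_1}(\xi_{w_1,e})+P_{w_2}(\xi_{w_2,e})=b_e .
\]
Let $\cC$ be the set of $b$ for which the system is solvable. We view it as a subspace of $\F_2^m$, where $m=|E|\log_2|\K|$.

\begin{lemma}\label{lem:dual}
The dual distance of $\cC$ is at least $2\lambda^2|E|$.
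\end{lemma}

For a vertex $v$ in one of the first $d$ parts, let $E(v)$ be the set of edges that occur together with $v$ in an element of $X$. Let $\Sigma_v$ be the set of labelings of the endpoints of $E(v)$ that satisfy all equations of $E(v)$. For a face $Q$, let $E(Q)=\{e:(Q,e)\in X\}$, which is contained in every $E(v_j)$. Define
\[
\Omega_Q=\{x\in\Sigma_{v_1}\times\dots\times\Sigma_{v_d}:\ x_1,\dots,x_d\text{ agree on all endpoints of }E(Q)\}.
\]
These sets depend on $b$, and their sizes are bounded independently of $|X|$. A solution of the whole system restricts to elements $x^*_v\in\Sigma_v$, and hence to points $x^*_Q\in\Omega_Q$.

An \emph{$L$-list system} gives each subface $Q_{-i}$ a set $\Lambda(Q_{-i})$ of at most $L$ pairs $(j,a)$ with $j\ne i$ and $a\in\Sigma_{v_j}$. It \emph{covers} $Q$ if there is one $x\in\Omega_Q$ such that, for every $i\in[d]$, the set $\Lambda(Q_{-i})$ contains $(j,x_j)$ for some $j$.

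\begin{lemma}\label{lem:cover}
For all $d,L$ and $\eta>0$, we can choose $\lambda$ and $\K$, independently of $|X|$, so that the following holds for all but a $2^{-|E|}$ fraction of $b\in\K^E$. Every $L$-list system covers at most an $\eta$ fraction of the faces.
\end{lemma}

\subsection{The graph $G_b$}

Fix an integer $M\ge2$ and reals $\eta,\theta,\delta\in(0,1)$. We call the elements of $[M]$ colors. A \emph{seed} for $Q$ is a point $\omega=(t,h)$ of the unit cube with coordinates $t_j$ and $h_{j,a,c}$, for $j\in[d]$, $a\in\Sigma_{v_j}$ and $c\in[M]$. It defines the \emph{scores}
\[
g_\omega(x,c)=\sum_{j=1}^dt_j\,h_{j,x_j,c}\qquad(x\in\Omega_Q,\ c\in[M]).
\]
Let $\phi_\omega(x)$ be the color with the highest score, taking the smallest such color if there are several. Let $\phi_\omega^{-i}$ be the function on $\prod_{j\ne i}\Sigma_{v_j}$ defined in the same way with the $i$-th term omitted. Let $\omega^{i\to0}$ be $\omega$ with $t_i$ set to $0$. Let $N(\omega)$ be the set of $x\in\Omega_Q$ whose two highest scores differ by at most $2\delta$.

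Random seeds are uniform. We generate each coordinate by applying the normal distribution function to a standard Gaussian, so that functions of the seed have Hermite expansions.

The vertices of $G_b$ are all pairs $(Q,\phi)$ with $\phi:\Omega_Q\to[M]$, and all pairs $(Q_{-i},\psi)$ with $\psi:\prod_{j\ne i}\Sigma_{v_j}\to[M]$. A face $Q$ and a random seed $\omega$ generate three kinds of weighted edges.
\begin{enumerate}
\item \emph{Noise edge.} Draw $\omega'$ from Gaussians that are $(1-\theta)$-correlated with those of $\omega$. Join $(Q,\phi_\omega)$ to $(Q,\phi_{\omega'})$ with weight $10/\eta^2$.
\item \emph{Point edges.} If $N(\omega)$ is a single point $x$, join $(Q,\phi_\omega)$ to each of the $M-1$ vertices obtained by changing the color of $x$. Each of these edges has weight $\frac{\eta}{24M^3}\cdot\frac{\sqrt d}{\delta}$.
\item \emph{Drop edges.} For each $i\in[d]$, join $(Q,\phi_{\omega^{i\to0}})$ to $(Q_{-i},\phi^{-i}_\omega)$ with weight $\sqrt d$.
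\end{enumerate}
The weight of an edge in $G_b$ is the expected weight it receives from a uniform face. For a function $F$ on the vertices, let $\cut_Q(F)$ be the expected weight of the edges generated by $Q$ whose endpoints get different values. Put $\cut(F)=\E_Q\cut_Q(F)$.

For almost every $t$, two scores of the same point coincide with probability zero. This gives the following symmetry.

\begin{fact}\label{fact:sym}
Given $Q$ and almost every $t$, the functions $\phi_{t,h}$ and $\pi\circ\phi_{t,h}$ have the same distribution for every permutation $\pi$ of $[M]$. In particular, $\phi_\omega(x)$ is uniform in $[M]$ for each fixed $x$.
\end{fact}

\begin{theorem}\label{thm:graph}
For all $M$ and $\eta$, we can choose $\theta,d,\lambda,\K,\delta$, independently of $|X|$, so that:
\begin{enumerate}
\item If $b\in\cC$, fix a solution of the system. The coloring given by $F^*(Q,\phi)=\phi(x^*_Q)$ and $F^*(Q_{-i},\psi)=\psi((x^*_{v_j})_{j\ne i})$ has $\cut(F^*)\le\eta$.
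\item For all but a $2^{-|E|}$ fraction of $b$, every $\{0,1\}$-valued $F$ with $\cut(F)\le1$ satisfies
\[
\E_{Q,t}\ \Var_h\big[F(Q,\phi_{t,h})\big]\le\eta .
\]
\end{enumerate}
\end{theorem}

\subsection{Composing with an integrality gap instance}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Choose an instance $\Psi$ with $\unsat_\Psi>\alpha\,\lp_\Psi$, and let $n_0$ be its number of variables. Choose $\eta\in(0,1)$ so that
\begin{equation}\label{eq:eta}
\unsat_\Psi-(kq+1)\eta\ \ge\ \alpha\,(\lp_\Psi+\ell n_0\eta).
\end{equation}
Take a rational optimal LP solution with common denominator $M\ge2$. For each variable $y$ of $\Psi$, fix a map $\sigma_y:[M]\to\Z_q$ that sends a uniform color to the LP distribution of $y$. For each constraint $C$, on variables $y_1,\dots,y_k$, consistency of the marginals gives permutations $\pi_{C,1},\dots,\pi_{C,k}$ of $[M]$ with the following property. For uniform $c\in[M]$, the tuple $(\sigma_{y_i}(\pi_{C,i}(c)))_{i\in[k]}$ has the LP distribution of $C$.

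Let $G_b$ be as in Theorem~\ref{thm:graph}. We define a weighted instance whose main variables are the pairs $(y,u)$, where $y$ is a variable of $\Psi$ and $u$ is a vertex of $G_b$.
\begin{itemize}
\item For each $y$ and each edge $\{u,u'\}$ of $G_b$, tie $(y,u)$ to $(y,u')$ with the weight of that edge.
\item With total weight $1$, choose a random constraint $C$, face $Q$ and seed $\omega$. Apply the predicate of $C$ to the variables $(y_i,(Q,\pi_{C,i}\circ\phi_\omega))$ for $i\in[k]$.
\end{itemize}

\emph{Completeness.} For $b\in\cC$, give $(y,u)$ the value $\sigma_y(F^*(u))$. The ties cost at most $\ell n_0\eta$. The color $\phi_\omega(x_Q^*)$ is uniform, so the other constraints cost exactly $\lp_\Psi$.

\emph{Soundness.} Let $b$ satisfy Item 2 of Theorem~\ref{thm:graph}, and consider an assignment of cost at most $1$. For each $y$ and $a\in\Z_q$, the indicator that $(y,u)$ has value $a$ is a function of $u$ with $\cut$ at most $1$.

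Given $Q$ and $t$, let $\rho_a$ be the probability over $h$ that $(y,(Q,\phi_{t,h}))$ has value $a$. Let $\tau_{Q,t}(y)$ be a most likely value. It fails to be the actual value with probability $1-\max_a\rho_a\le\sum_a\rho_a(1-\rho_a)$, and the average of this over $Q,t$ is at most $q\eta$. By Fact~\ref{fact:sym}, the same bound holds with $\pi_{C,i}\circ\phi_{t,h}$ in place of $\phi_{t,h}$. Every $\tau_{Q,t}$ is an assignment to $\Psi$, so it violates at least an $\unsat_\Psi$ fraction of the constraints $C$. Hence the cost is at least $\unsat_\Psi-kq\eta$. This bound is trivial for assignments of cost above $1$.

\emph{Removing the weights.} Given $Q$, the number of distinct ties and constraints that it generates, and their total weight, are at most some constant $J$. Let $Z=\lceil J/\eta\rceil$. Replace a tie or constraint of weight $\mu$ (given $Q$) by $\lfloor Z\mu\rfloor$ copies. The rounding never increases a cost, and it loses at most $\eta Z$ per face. Call the result $\Phi_b$, and put $T=Z|\cQ|(\lp_\Psi+\ell n_0\eta)$. Both claims about $\opt(\Phi_b)$ follow from \eqref{eq:eta}.

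\emph{Locality.} Over all $b$, each face or subface has boundedly many possible vertices. Include all of them in the variable set, together with a bounded pool of auxiliary variables for each face. For each face and predicate, reserve a fixed number of places in the list, and fill unused places with constraints on fresh variables from the pool. The constraints of $Q$ depend only on the $b_e$ with $e\in\bigcup_jE(v_j)$. Since $X$ has bounded degree, the family is $B$-local for a constant $B$, which we may enlarge so that $T\in[m/B,Bm]$. Lemma~\ref{lem:dual} gives $\kappa=2\lambda^2/\log_2|\K|$, and Theorem~\ref{thm:ko} gives the sequence of lengths.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

The parameters are chosen in the following order.
\begin{enumerate}
\item Set $\theta=(\eta^3/(160M^2))^3$ and $D=\lceil1/\theta\rceil$.
\item Take $d$ even and sufficiently large in terms of $M$ and $\eta$.
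\item Set $\tau=d^{-3/2}$ and $L=\lceil4D/\tau\rceil$, and take $\lambda$ and $\K$ from Lemma~\ref{lem:cover}.
\item Take $\delta$ from Lemma~\ref{lem:two} below.
\end{enumerate}
In this section $O(\cdot)$ and $\Omega(\cdot)$ hide constants depending only on $M$ and $\eta$. In particular, they do not depend on $d$ or on the sizes of the sets $\Sigma_v$.

\subsection{Completeness}

Fix $x\in\Omega_Q$ and colors $c\ne c'$, and put $Y=g_\omega(x,c)-g_\omega(x,c')$. We claim that for all $u>0$,
\begin{equation}\label{eq:anti}
\Pr[|Y|\le u]\le12u/\sqrt d .
\end{equation}
Given $t$ and the coordinates with color $c'$, Fact~\ref{fact:ball} bounds the probability by $2\sqrt2u/\|t\|_2$. By Cauchy--Schwarz and the inequality between arithmetic and harmonic means,
\[
\frac1{\|t\|_2}\le\frac{\sqrt d}{\sum_jt_j}\le\frac{4\sqrt d}{d^2}\sum_{i=1}^{d/2}\frac1{t_{2i-1}+t_{2i}} .
\]
Each summand has mean $2\ln2<2$. So $\E[1/\|t\|_2]\le4/\sqrt d$, and \eqref{eq:anti} follows.

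Now take $x=x_Q^*$. The coloring $F^*$ cuts no drop edge. It cuts a point edge only if $x\in N(\omega)$, which by \eqref{eq:anti} has probability at most $\binom M2\cdot24\delta/\sqrt d$. The point edges thus contribute at most $\eta/2$.

For the noise edge, let $Y'$ be the value of $Y$ under $\omega'$. The normal distribution function is $(2\pi)^{-1/2}$-Lipschitz, so corresponding coordinates of $\omega$ and $\omega'$ have mean squared difference at most $\theta/\pi$. The difference $Y-Y'$ is a sum of $d$ independent terms of mean zero. Each is bounded in absolute value by the sum of three coordinate differences. Hence $\E(Y-Y')^2\le3\theta d$.

If the color of $x$ changes, then $|Y|\le|Y-Y'|$ for some pair $c\ne c'$. Compare both sides with $u=\theta^{1/3}\sqrt d$. By \eqref{eq:anti} and Chebyshev's inequality, this event has probability at most $15\theta^{1/3}$ for each pair. The noise edge contributes at most $(10/\eta^2)\cdot8M^2\theta^{1/3}=\eta/2$. This proves Item 1.

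\subsection{Point edges control all coordinates at once}

\begin{lemma}\label{lem:two}
We can choose $\delta$, independently of $|X|$, $b$ and $Q$, so that
\[
\frac{\sqrt d}\delta\sum_{x\ne x'}\Pr[x,x'\in N(\omega)]\le1 .
\]
\end{lemma}

\begin{proof}
Let $x\ne x'$. Pick $j$ with $x_j\ne x'_j$, and pick any $i\ne j$. The coordinates $h_{j,x'_j,c}$, $c\in[M]$, do not affect the scores of $x$. Given all other coordinates, $x'\in N(\omega)$ has probability at most $M^2\min(1,4\delta/t_j)$. In the same way, given $t$, the event $x\in N(\omega)$ has probability at most $M^2\min(1,4\delta/t_i)$. For $\delta\le1/4$, the joint probability is therefore at most $M^4\big(4\delta(1+\ln(1/4\delta))\big)^2$, which is $o(\delta)$ as $\delta\to0$. The size of $\Omega_Q$ is bounded in terms of parameters already chosen.
\end{proof}

From now on fix a $\{0,1\}$-valued $F$. For a face $Q$, write
\[
f(\omega)=F(Q,\phi_\omega),\qquad f_i(\omega)=F(Q_{-i},\phi_\omega^{-i}).
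\]
The function $f_i$ uses only coordinates with index $j\ne i$, and it is determined by the subface $Q_{-i}$. We say that a coordinate is \emph{pivotal} at $\omega$ if $f$ is not constant as that coordinate ranges over $[0,1]$ with the others fixed.

\begin{lemma}\label{lem:nu}
Suppose $\cut_Q(F)\le1/\eta$. There is a nonnegative measure $\nu$ on $\Omega_Q$ of total mass $O(1)$ such that, with $\nu_{j,a}=\nu(\{x:x_j=a\})$,
\[
\Pr[h_{j,a,c}\text{ is pivotal}]\le\frac{2\nu_{j,a}}{\sqrt d}\quad\text{for all }j,a,c,
\qquad
\|f-f_i\|_1=O(d^{-1/2})\quad\text{for all }i .
\]
\end{lemma}

\begin{proof}
Call $\omega$ \emph{critical} if $|N(\omega)|\ge2$ or $F$ cuts one of its point edges. Put
\[
\nu(x)=\frac{\sqrt d}\delta\Pr[\omega\text{ is critical and }x\in N(\omega)].
\]
By the weight of the point edges and Lemma~\ref{lem:two}, the total mass is at most $24M^3/\eta^2+1$.

Suppose $\tilde\omega$ differs from $\omega$ by at most $\delta$ in one coordinate. Every score then moves by at most $\delta$, so $\phi_{\tilde\omega}$ and $\phi_\omega$ differ only on $N(\omega)$. If the coordinate is $h_{j,a,c}$, they differ only at points with $x_j=a$. Hence $f(\tilde\omega)\ne f(\omega)$ implies that $\omega$ is critical and $N(\omega)$ is nonempty. For the coordinate $h_{j,a,c}$, it also implies that $N(\omega)$ contains a point with $x_j=a$.

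Consider an axis-parallel line of the cube on which $f$ is not constant. It contains two points at distance at most $\delta/2$ with different values. Every point of the line within $\delta/2$ of the first is within $\delta$ of both, and differs in value from one of them. These points form a set of length at least $\delta/2$. Integrating over lines gives
\[
\frac\delta2\Pr[h_{j,a,c}\text{ is pivotal}]\le\frac{\delta}{\sqrt d}\,\nu_{j,a},
\qquad
\frac\delta2\Pr[t_i\text{ is pivotal}]\le\frac\delta{\sqrt d}\,\nu(\Omega_Q).
\]
Finally, $f(\omega)\ne f_i(\omega)$ requires that $t_i$ is pivotal or that the $i$-th drop edge is cut. The latter has probability at most $1/(\eta\sqrt d)$.
\end{proof}

\subsection{Decoding via Hermite analysis}

For a function $g$ of the seed, let $I_{j,a}(g)$ be the sum of $\hat g(\beta)^2$ over all $\beta$ with $|\beta|\le D$ that involve at least one of the coordinates $h_{j,a,c}$, $c\in[M]$. Then $\sqrt{I_{j,a}(\cdot)}$ is a seminorm, and
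\begin{equation}\label{eq:total}
\sum_{j,a}I_{j,a}(g)\le D\,\|g^{\le D}\|_2^2 .
\end{equation}
Define
\[
\Lambda(Q_{-i})=\{(j,a):I_{j,a}(f_i)\ge\tau/4\}.
\]
This set depends only on the subface and contains no pair with $j=i$. By \eqref{eq:total} it has at most $L$ elements. So $\Lambda$ is an $L$-list system.

Call $Q$ \emph{active} if $\cut_Q(F)\le1/\eta$ and $\E_t\Var_h[f]\ge\eta/2$.

\begin{lemma}\label{lem:active}
If $d$ is large enough in terms of $M$ and $\eta$, then $\Lambda$ covers every active face.
\end{lemma}

\begin{proof}
Let $Q$ be active, take $\nu$ from Lemma~\ref{lem:nu}, and write $I_{j,a}=I_{j,a}(f)$. Call $(j,a)$ \emph{heavy} if $I_{j,a}\ge\tau$.

\emph{The influences have large sum.} The noise edge is cut with probability at most $\eta/10$. Since $(1-\theta)^D\le1/2$, Fact~\ref{fact:hermite} gives $\sum_{|\beta|>D}\hat f(\beta)^2\le\eta/10$. The coefficients that involve some $h$-coordinate have total weight $\E_t\Var_h[f]\ge\eta/2$. Hence
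\begin{equation}\label{eq:large}
\sum_{j,a}I_{j,a}\ge\eta/4 .
\end{equation}

\emph{Heavy pairs carry much of that sum.} Let $\bar f$ be the average of $f$ over the $M$ coordinates $h_{j,a,c}$. Then $I_{j,a}=\|(f-\bar f)^{\le D}\|_2^2$. Resampling these coordinates one at a time and using Lemma~\ref{lem:nu} gives $\|f-\bar f\|_1\le2M\nu_{j,a}/\sqrt d$. By Fact~\ref{fact:hermite},
\begin{equation}\label{eq:hyper}
I_{j,a}^{3/5}\le O(\nu_{j,a}/\sqrt d).
\end{equation}
We have $\sum_a\nu_{j,a}=O(1)$ for each $j$. Therefore $\sum_{j,a}I_{j,a}^{3/5}=O(\sqrt d)$ and $\max_{j,a}I_{j,a}=O(d^{-5/6})$. The pairs that are not heavy contribute at most $\tau^{2/5}\cdot O(\sqrt d)=O(d^{-1/10})$ to \eqref{eq:large}. So for large $d$ the heavy pairs contribute at least $\eta/8$.

\emph{One point carries many heavy pairs.} Let $H(x)$ be the set of $j$ for which $(j,x_j)$ is heavy. By \eqref{eq:hyper},
\[
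\sum_x\nu(x)|H(x)|=\sum_{(j,a)\text{ heavy}}\nu_{j,a}
\ \ge\ \Omega(\sqrt d)\cdot\Big(\max_{j,a}I_{j,a}\Big)^{-2/5}\sum_{(j,a)\text{ heavy}}I_{j,a}
\ =\ \Omega(d^{5/6}).
\]
Since $\nu$ has mass $O(1)$, some $x\in\Omega_Q$ has $|H(x)|=\Omega(d^{5/6})$.

\emph{Each subface loses few heavy pairs.} Fix $i\in[d]$. The triangle inequality, \eqref{eq:total}, Fact~\ref{fact:hermite} and Lemma~\ref{lem:nu} give
\[
\sum_{j,a}\Big(\sqrt{I_{j,a}(f)}-\sqrt{I_{j,a}(f_i)}\Big)^2
\le D\,\|(f-f_i)^{\le D}\|_2^2
\le D\,5^D\|f-f_i\|_1^{5/3}=O(d^{-5/6}).
\]
Every heavy pair outside $\Lambda(Q_{-i})$ contributes at least $\tau/4$ to the left side. There are thus only $O(d^{-5/6}/\tau)=O(d^{2/3})$ such pairs. For large $d$ this is less than $|H(x)|$, so $\Lambda(Q_{-i})$ contains $(j,x_j)$ for some $j\in H(x)$. The same $x$ works for every $i$, so $Q$ is covered.
\end{proof}

\subsection{Putting the ingredients together}

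Let $b$ satisfy the conclusion of Lemma~\ref{lem:cover}, and let $\cut(F)\le1$. By Markov's inequality, at most an $\eta$ fraction of the faces have $\cut_Q(F)>1/\eta$. By Lemmas~\ref{lem:active} and~\ref{lem:cover}, at most an $\eta$ fraction are active. On these two sets of faces the variance is at most $1/4$, and on all other faces $\E_t\Var_h[f]<\eta/2$. Thus $\E_{Q,t}\Var_h[f]\le2\eta/4+\eta/2=\eta$. This proves Item 2 of Theorem~\ref{thm:graph}. \qed

\section{Analyses of the linear system}\label{sec:system}

\subsection{Proving Lemma~\ref{lem:dual}: The dual distance}

This is the distance argument for expander codes~\cite{SS96}. Consider a nonzero $\F_2$-linear functional that vanishes on $\cC$. Let $E'$ be the set of edges $e$ such that it depends on $b_e$, and put $\mu=|E'|/|E|>0$.

Suppose some vertex $w$ meets at least one and at most $\lfloor2\lambda D_w\rfloor$ edges of $E'$. By interpolation we can choose $P_w$ to take any value on one of these edges and to vanish on the others. Setting all other labels to zero gives an element of $\cC$ on which the functional is nonzero, a contradiction.

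So every vertex $w$ touched by $E'$ meets more than $2\lambda D_w$ of its edges. For $s=1,2$, let $a_s$ be the probability that $w_s$ is touched by $E'$. Then $a_s<\mu/(2\lambda)$. By Lemma~\ref{lem:mix},
\[
\mu\le a_1a_2+\lambda\sqrt{a_1a_2}<\frac{\mu^2}{4\lambda^2}+\frac\mu2 .
\]
Hence $\mu>2\lambda^2$. The functional involves at least one bit of $b_e$ for each $e\in E'$. \qed

\subsection{Proving Lemma~\ref{lem:cover}: List systems cover few faces}

We first show that a label predictable from each of two sets of coordinates is predictable from their intersection. A \emph{list function on $U\subseteq[d+2]$ of size $K$} assigns a set of at most $K$ elements to each value of $z_U$.

\begin{lemma}\label{lem:intersect}
Let $A$ and $A'$ be list functions on $U$ and $U'$, of sizes $K$ and $K'$. For every $\vartheta\in(0,1)$ there is a list function $A''$ on $U\cap U'$, of size $K/\vartheta$, with
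\[
\Pr_z[A\cap A'\not\subseteq A'']\le\vartheta K'+\lambda\sqrt{KK'} .
\]
\end{lemma}

\begin{proof}
Let $A''=\{a:\Pr[a\in A\mid z_{U\cap U'}]\ge\vartheta\}$, which has at most $K/\vartheta$ elements. Apply Lemma~\ref{lem:mix} to the indicators of $a\in A$ and $a\in A'\setminus A''$. This gives
\[
\Pr[a\in(A\cap A')\setminus A'']\le\vartheta\Pr[a\in A']+\lambda\sqrt{\Pr[a\in A]\Pr[a\in A']} .
\]
Sum over $a$ and use Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We may assume $\eta<1$. Set
\[
\vartheta=\frac{\eta}{8dL},\qquad K=\lceil L\vartheta^{-d}\rceil,\qquad\lambda=\frac{\eta}{16dK}.
\]
This determines $\Delta$. Choose $\K$ with $|\K|\ge\Delta$ and $|\K|^{\eta/4}\ge4K^{\eta}$.

\emph{Most $b$ defeat all short lists of labels.} Suppose each vertex $w$ of the graph $E$ is given a list of at most $K$ labels. Say that an edge is \emph{list-satisfied} if some labels from the lists of its endpoints satisfy its equation. After padding the lists to length $K$, there are at most $\prod_w|\K|^{2\lambda D_wK}=|\K|^{4\lambda K|E|}$ choices of lists. For fixed lists and uniform $b$, the edges are list-satisfied independently, each with probability at most $K^2/|\K|$. The probability that some choice of lists list-satisfies an $\eta/2$ fraction of the edges is therefore at most
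\[
|\K|^{4\lambda K|E|}\cdot2^{|E|}\Big(\frac{K^2}{|\K|}\Big)^{\eta|E|/2}\le\big(2K^\eta|\K|^{-\eta/4}\big)^{|E|}\le2^{-|E|}.
\]
Fix a $b$ for which there is no such choice.

\emph{A list system yields short lists of labels.} Let $\Lambda$ be an $L$-list system, and let $z=(Q,w_1,w_2)$ be uniform in $X$. For $s\in\{1,2\}$ and $i\in[d]$, put
\[
A_{s,i}=\{a(w_s):(j,a)\in\Lambda(Q_{-i})\}.
\]
Here $a(w_s)$ is defined because $(w_1,w_2)\in E(v_j)$. This is a list function of size $L$ on $([d]\setminus\{i\})\cup\{d+s\}$. As $i$ varies, these index sets intersect in $\{d+s\}$.

Apply Lemma~\ref{lem:intersect} $d-1$ times, each time with the current list as $A$ and the next $A_{s,i}$ as $A'$. We obtain a list $A_s(w_s)$ of at most $K$ labels, depending only on $w_s$, such that
\[
\Pr\Big[\bigcap_{i=1}^dA_{s,i}\not\subseteq A_s(w_s)\Big]\le d(\vartheta L+\lambda K)\le\eta/4 .
\]

Suppose that $x\in\Omega_Q$ witnesses that $Q$ is covered. The edge $(w_1,w_2)$ lies in $E(Q)$, so all of $x_1,\dots,x_d$ give $w_s$ the same label $P_s$. By the definition of covering, $P_s\in\bigcap_iA_{s,i}$. Moreover, $P_1$ and $P_2$ satisfy the equation of the edge, because $x_1\in\Sigma_{v_1}$. So either one of the two exceptional events above occurs, or the edge is list-satisfied by $A_1(w_1)$ and $A_2(w_2)$. The probability that $Q$ is covered is thus at most $\eta/4+\eta/4+\eta/2=\eta$.
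\end{proof}

\end{document}
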